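\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\def\psl{\mathrm{PSL}(2,\mathbb{R})}
\def\SL{\mathrm{SL}(2,\mathbb{R})}
\def\tG{\widetilde{G}}
\def\T{\mathsf{T}}
\def\N{\mathsf{N}}
\def\I{\mathrm{I}}
\def\HP{\mathrm{HP}}
\def\Rns{\mathcal{R}_n^s(\Sigma)}
\def\ev{\mathrm{ev}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Components of the space of type-preserving representations via convexity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ryu and Yang that classifies the connected components of the space of type-preserving representations of a punctured surface group into $\psl$. A change of variables based on the Iwasawa decomposition makes two of the three coordinates of the surface relation linear. The generalized Milnor-Wood inequality and the connectedness then come from convexity, and the exceptional components of punctured spheres appear in the same argument. The proof also covers the mixed boundary condition and Goldman's theorem for closed surfaces.
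\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma=\Sigma_{g,p}$ be the connected oriented surface of genus $g$ with $p$ punctures, so that $\chi(\Sigma)=2-2g-p$. When $p=0$ and $g\geqslant 2$, the basic invariant of a representation $\phi:\pi_1(\Sigma)\to\psl$ is its Euler class. Milnor \cite{milnor} and Wood \cite{wood} bounded its absolute value by $-\chi(\Sigma)$, and Goldman \cite{goldman} showed that each of the $4g-3$ allowed values is taken on exactly one connected component of the representation space. For $p\geqslant1$, he obtained the same classification, in terms of a relative Euler class, for the representations that are hyperbolic around every puncture.

A representation is \emph{type-preserving} if it is parabolic around every puncture. Since $\psl$ has two parabolic conjugacy classes, such a representation has a \emph{sign} $s\in\{\pm1\}^p$ in addition to its relative Euler class $n\in\mathbb Z$. We write $\mathcal R(\Sigma)$ for the space of type-preserving representations and $\Rns$ for the part with given invariants. Kashaev \cite{kashaev} conjectured that these invariants separate the components of $\mathcal R(\Sigma)$. Yang \cite{yang} studied the four-puncture sphere, and Ryu and Yang \cite{RY} proved the conjecture for all surfaces and determined which invariants occur.

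Our purpose is to give a simpler proof of their results, which are Theorems \ref{main1}, \ref{main2} and \ref{main3} below. Denote by $p_+(s)$ and $p_-(s)$ the numbers of positive and of negative entries of $s$. Following \cite{RY}, we call
\begin{equation}\label{MW}
\chi(\Sigma)+p_+(s)\leqslant n\leqslant-\chi(\Sigma)-p_-(s)
\end{equation}
the \emph{generalized Milnor-Wood inequality}.

\begin{theorem}[{\cite[Theorem 1.1]{RY}}]\label{main1}
Suppose that $g\geqslant1$ and $p\geqslant1$. For $n\in\mathbb Z$ and $s\in\{\pm1\}^p$, the space $\Rns$ is non-empty and connected when \eqref{MW} holds, and is empty otherwise.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{RY}}]\label{main2}
Suppose that $g=0$ and $p\geqslant3$. For $n\in\mathbb Z$ and $s\in\{\pm1\}^p$, the space $\Rns$ is non-empty and connected in the following cases, and is empty in all others:
\begin{enumerate}[(1)]
\item the inequality \eqref{MW} holds;
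\item $n=0$, and one of $p_+(s)$, $p_-(s)$ equals $1$;
\item $n=\pm1$ and $s=(n,\dots,n)$.
\end{enumerate}
\end{theorem}

The components in (2) and (3) are called \emph{exceptional}. We also recover their description from \cite{RY}. The representations in (2) are abelian. Those in (3) are irreducible and send no simple closed curve to a hyperbolic element, a property studied by Deroin and Tholozan \cite{DT}.

\begin{corollary}[{\cite{RY,KW}}]\label{count}
Suppose that $p\geqslant1$ and $\chi(\Sigma)<0$. Then $\mathcal R(\Sigma)$ has $2^p(4g+p-3)$ connected components if $g\geqslant1$, and $2^p(p-3)+2p+2$ if $g=0$.
\end{corollary}

As in \cite{RY}, we also consider the \emph{mixed boundary condition}, which allows each puncture to be parabolic or hyperbolic. A hyperbolic puncture has sign $0$, and $\HP_n^s(\Sigma)$ denotes the space of such representations with invariants $n$ and $s$.

\begin{theorem}[{\cite[Theorem 1.8]{RY}}]\label{main3}
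Suppose that $\chi(\Sigma)\leqslant0$ and that $s\in\{-1,0,+1\}^p$ has a zero entry. Then $\HP_n^s(\Sigma)$ is non-empty and connected when \eqref{MW} holds, and is empty otherwise.
\end{theorem}

The idea of the proof is as follows. An element of the universal cover of $\psl$ has three Iwasawa coordinates: an angle $\theta$, a dilation $u$ and a translation $\tau$. If each factor of a product is first conjugated by a suitable rotation, then $\theta$ and $u$ become additive. For a sphere with a hyperbolic puncture, the surface relation reduces to
$$\theta_1+\dots+\theta_{p-1}=n\pi,\qquad u_1+\dots+u_{p-1}>0,$$
where $\theta_i$ ranges over $(0,\pi)$, $(-\pi,0)$ or $(-\pi,\pi)$ according to the sign $s_i$. These conditions are convex, and they can be met exactly when \eqref{MW} holds. A handle can be traded for two hyperbolic punctures, and two parabolic punctures of opposite signs for one. This leaves the spheres whose punctures all have the same sign, and there the condition on $\tau$ is an explicit convex inequality.

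\begin{remark}
The proof in \cite{RY} follows Goldman's strategy. It analyzes the surfaces of Euler characteristic $-1$ and $-2$, deforms a representation until it is non-abelian on every piece of a decomposition and hyperbolic on every decomposition curve, and then moves Euler class between the pieces. The exceptional components require a separate study with elliptic boundary values. Kim and Wan \cite{KW} obtain Corollary \ref{count} by a different route, which also deforms representations to be hyperbolic on interior curves. Mondello \cite{mondello} treats non-zero Euler classes by means of Higgs bundles. The proof below needs none of these steps. It also does not assume Goldman's classification, which is the case $p=0$ or $s=(0,\dots,0)$ of Theorems \ref{sphere} and \ref{genus}.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Bounding the Euler class by adding angles goes back to \cite{milnor,wood}. Lemma \ref{untwist} is a version of the description of hyperbolic polygons as products of triangular matrices, as in \cite{KMT}, and the function \eqref{Q} is analogous to the signed horocycle length in the coordinates of \cite{kashaev}. The use of maps with connected fibers is taken from \cite{goldman}, where the image of the commutator map and the connectedness of its fibers are established in Theorem 7.1; we reprove these in the Appendix. That products of two non-elliptic elements fill out the same image, and that non-commuting parabolic elements of opposite signs have a hyperbolic product, are both observed in \cite{RY}. Parabolic punctures are also merged in pairs in \cite{KW}.
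\end{remark}

Section \ref{prelim} fixes the notation, and Section \ref{coordinates} contains the change of variables. We treat spheres with a hyperbolic puncture in Section \ref{hyperbolic}, and deduce Theorems \ref{main1} and \ref{main3} in Section \ref{positive}. Theorem \ref{main2} is proved in Section \ref{spheres}.

\section{Preliminary}\label{prelim}

\subsection{The relative Euler classes and the signs}

Let $G=\psl$, acting by conjugation on its universal cover $\tG$. The \emph{matrix} of an element of $\tG$ is its image in $\SL$; traces and entries refer to this matrix. We use three standard facts.
\begin{enumerate}[(F1)]
\item The centralizer of a non-trivial element of $G$ is the one-parameter subgroup through it. In particular, every non-central element of $\tG$ has a connected stabilizer in $G$.
\item At a non-central element of $\tG$, the differential of the trace is non-zero, and its kernel is the tangent plane of the conjugacy class. In particular, a path of non-central elements with constant trace stays in one conjugacy class.
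\item Two matrices in $\SL$ have a common eigenvector in $\mathbb C^2$ if and only if their commutator has trace $2$.
\end{enumerate}

Let $\{k_\theta\}_{\theta\in\mathbb R}$ and $\N=\{\nu_\tau\}_{\tau\in\mathbb R}$ be the one-parameter subgroups of $\tG$ with matrices
$$\mat{\cos\theta}{\sin\theta}{-\sin\theta}{\cos\theta}\quad\text{and}\quad\mat{1}{\tau}{0}{1}.$$
The center of $\tG$ is generated by $z=k_\pi$. The group $\T$ of upper triangular matrices in $\SL$ with positive diagonal is simply connected, and we regard it as a subgroup of $\tG$ containing $\N$.

Let $X_{\pm1}\subset\tG$ be the conjugacy class of $\nu_{\pm1}$, and let $X_0$ be the union of the conjugacy classes of the elements $\diag(e^u,e^{-u})\in\T$ with $u>0$. These three sets are connected, and $X_\sigma^{-1}=X_{-\sigma}$. The sets $X_{+1}$, $X_{-1}$ and $X_0$ project homeomorphically onto the sets of \emph{positive} parabolic, \emph{negative} parabolic and hyperbolic elements of $G$. For $A,B\in G$, the \emph{lifted commutator} $[A,B]\in\tG$ is the commutator of any lifts of $A$ and $B$.

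Take the standard generators of $\pi_1(\Sigma)$, with the relation $[a_1,b_1]\cdots[a_g,b_g]c_1\cdots c_p=1$. A representation $\phi$ has \emph{sign} $s\in\{-1,0,+1\}^p$ if each $\phi(c_i)$ has a lift $C_i\in X_{s_i}$. Putting $A_j=\phi(a_j)$ and $B_j=\phi(b_j)$, its \emph{relative Euler class} is the integer $n$ for which
\begin{equation}\label{relation}
[A_1,B_1]\cdots[A_g,B_g]\,C_1\cdots C_p=z^n.
\end{equation}
These are the conventions of \cite{RY}. Thus $\HP_n^s(\Sigma)$ is the space of solutions of \eqref{relation} in $G^{2g}\times X_{s_1}\times\dots\times X_{s_p}$, and it equals $\Rns$ if $s\in\{\pm1\}^p$. It is invariant under conjugation. When $g=0$, we may permute the punctures cyclically, because $z$ is central.

Both $n$ and $s$ are locally constant on $\mathcal R(\Sigma)$, so each $\Rns$ is open and closed in it. The spaces $\HP_n^s(\Sigma)$ are semi-algebraic, so they are path-connected as soon as they are connected.

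\subsection{Sequence-lifting property}

We call a continuous map $f:E\to F$ of metrizable spaces \emph{admissible} if its fibers are connected and every convergent sequence in $F$ has a subsequence that is the image of a convergent sequence in $E$. Constant sequences show that such a map is surjective.

\begin{lemma}\label{lifting}
Open continuous surjections with connected fibers are admissible, and so are finite products of admissible maps. If $f:E\to F$ is admissible and $S\subset F$ is connected, then $f^{-1}(S)$ is connected.
\end{lemma}

\begin{proof}
If $f$ is open and $y_j\to f(x)$, then the image of each ball around $x$ contains $y_j$ for all large $j$. This gives the first assertion. The second follows by passing to subsequences in one factor at a time.

For the last, let $f^{-1}(S)$ be the disjoint union of relatively closed sets $E_1$ and $E_2$. Each is a union of fibers, so $S$ is the disjoint union of $f(E_1)$ and $f(E_2)$. If $y_j\in f(E_i)$ converges to $y\in S$, lift a subsequence to a convergent sequence. The lifts lie in $E_i$ and their limit lies over $y$, so $y\in f(E_i)$. Hence $f(E_1)$ and $f(E_2)$ are closed in $S$, and one of them is empty.
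\end{proof}

\section{The evaluation map and a genericity property}\label{coordinates}

By the Iwasawa decomposition, every $W\in\tG$ can be written uniquely as
$$W=Tk_\theta,\qquad T=\mat{e^u}{\tau}{0}{e^{-u}}\in\T,$$
and $(\theta,u,\tau):\tG\to\mathbb R^3$ is a diffeomorphism. Multiplying out, we find
\begin{equation}\label{trace}
\tr W=2\cosh u\cos\theta-\tau\sin\theta,\qquad W_{21}=-e^{-u}\sin\theta.
\end{equation}
Put $D=(\theta,u):\tG\to\mathbb R^2$. Then $\T=\{\theta=0\}$ and $\N=\{D=(0,0)\}$. Left multiplication by $\T$ preserves $\theta$, and multiplication by $z$ adds $\pi$ to $\theta$ without changing $u$ and $\tau$. Let
$$J_{+1}=(0,\pi),\qquad J_{-1}=(-\pi,0),\qquad J_0=(-\pi,\pi).$$

\begin{lemma}\label{blocks}
We have
$$X_0=\{\theta\in J_0,\ \tr>2\}\quad\text{and}\quad X_{\pm1}\setminus\N=\{\theta\in J_{\pm1},\ \tr=2\}.$$
The map $D:X_\sigma\setminus\N\to(J_\sigma\times\mathbb R)\setminus\{(0,0)\}$ is a homeomorphism for $\sigma=\pm1$, and an open surjection with connected fibers for $\sigma=0$.
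\end{lemma}

\begin{proof}
The connected set $X_\sigma$ meets $\T$ and has traces at least $2$, while the trace is negative where $\theta=\pm\pi$. So $X_\sigma$ lies in the slab $|\theta|<\pi$, in which an element is determined by its matrix. The matrices of $X_0$ are those of trace greater than $2$. A matrix of trace $2$ outside $\N$ is the conjugate of $\nu_{\pm1}$ by a matrix with lower left entry $c\neq0$, and its own lower left entry is then $\mp c^2$. With \eqref{trace}, this gives the two descriptions.

For $\sigma=\pm1$, the set $X_\sigma\setminus\N$ is therefore the graph over $J_\sigma\times\mathbb R$ of
\begin{equation}\label{graph}
\tau=\frac{2\cosh u\cos\theta-2}{\sin\theta}.
\end{equation}
The set $X_0$ is open in $\mathbb R^3$, so the projection $D$ is open on it. By \eqref{trace}, its fiber over $(\theta,u)\in J_0\times\mathbb R$ is a half-line if $\theta\neq0$, a line if $\theta=0$ and $u\neq0$, and empty if $\theta=u=0$.
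\end{proof}

Fix $m\geqslant1$ and $s_1,\dots,s_m\in\{-1,0,+1\}$, and let $X=X_{s_1}\times\dots\times X_{s_m}$. The \emph{evaluation map} $\ev:X\to\tG$ sends $C=(C_1,\dots,C_m)$ to $C_1\cdots C_m$. Starting from $\varphi_0=0$, define recursively
$$H_i=k_{\varphi_{i-1}}C_i\,k_{\varphi_{i-1}}^{-1},\qquad\varphi_i=\varphi_{i-1}+\theta(H_i).$$
From now on, $(\theta_i,u_i,\tau_i)$ denote the coordinates of $H_i=T_ik_{\theta_i}$.

\begin{lemma}\label{untwist}
The map $C\mapsto H=(H_1,\dots,H_m)$ is a homeomorphism of $X$, and
$$\ev(C)=T_1\cdots T_m\,k_{\theta_1+\dots+\theta_m}.$$
In particular, $D(\ev(C))=D(H_1)+\dots+D(H_m)$.
\end{lemma}

\begin{proof}
Each $X_{s_i}$ is invariant under conjugation, and the angles $\varphi_i=\theta_1+\dots+\theta_i$ are continuous functions of $H$. So the map has the continuous inverse
$$C_i=k_{\varphi_{i-1}}^{-1}H_i\,k_{\varphi_{i-1}}=k_{\varphi_{i-1}}^{-1}T_i\,k_{\varphi_i}.$$
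The product of these expressions telescopes. Finally, $u$ is a homomorphism on $\T$.
\end{proof}

We call $C\in X$ \emph{generic} if none of the $H_i$ lies in $\N$.

\begin{lemma}\label{generic}
Every $C\in X\setminus\N^m$ is a limit of generic points of $X$ at which $D\circ\ev$ takes the same value as at $C$.
\end{lemma}

\begin{proof}
Some $H_j$ lies outside $\N$, since otherwise all $\varphi_i$ vanish and $C=H\in\N^m$. Replace each $H_i$ that lies in $\N$ by $k_\varepsilon H_ik_\varepsilon^{-1}$, which is outside $\N$ for small $\varepsilon>0$. This changes $\sum D(H_i)$ by an amount that tends to zero with $\varepsilon$. By Lemma \ref{blocks}, the map $D:X_{s_j}\setminus\N\to\mathbb R^2$ is open, so a small change of $H_j$ restores the sum. The result follows from Lemma \ref{untwist}.
\end{proof}

\section{Spheres with a hyperbolic puncture}\label{hyperbolic}

In this section we prove the genus zero case of Theorem \ref{main3}.

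\begin{theorem}\label{sphere}
Let $\Sigma=\Sigma_{0,p}$ with $p\geqslant2$, and let $s\in\{-1,0,+1\}^p$ have a zero entry. Then $\HP_n^s(\Sigma)$ is non-empty and connected when \eqref{MW} holds, and is empty otherwise.
\end{theorem}

\begin{proof}
We may assume that $s_p=0$. Put $m=p-1$. Eliminating $C_p$ from \eqref{relation} identifies $\HP_n^s(\Sigma)$ with $\ev^{-1}(z^nX_0)\subset X$. The set $z^nX_0$ consists of the conjugates of the elements with $\theta=n\pi$ and $u>0$. Hence $\HP_n^s(\Sigma)=G\cdot Y$, where
$$Y=\big\{C\in X\ \big|\ D(\ev(C))\in\{n\pi\}\times(0,\infty)\big\}.$$
Since $G$ is connected, it suffices to prove the statement for $Y$. Since $Y$ is disjoint from $\N^m$, its subset $Y^*$ of generic points is dense by Lemma \ref{generic}, and it suffices to prove the statement for $Y^*$.

Consider the convex set
$$\Omega=\Big\{(\theta_i,u_i)_{i=1}^m\in\prod_{i=1}^m(J_{s_i}\times\mathbb R)\ \Big|\ \sum\theta_i=n\pi,\ \sum u_i>0\Big\},$$
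which is open in a hyperplane, and let $\Omega^*$ be the part where no $(\theta_i,u_i)$ equals $(0,0)$. By Lemmas \ref{blocks} and \ref{untwist}, $Y^*$ is the preimage of $\Omega^*$ under the admissible map $C\mapsto(D(H_i))_{i=1}^m$ defined on the generic points of $X$. If $m=1$, then $\Omega^*=\Omega$. If $m\geqslant2$, then $\Omega^*$ is obtained from $\Omega$ by removing finitely many affine subspaces of codimension two in the hyperplane. So $\Omega^*$, and by Lemma \ref{lifting} also $Y^*$, is non-empty and connected if $\Omega$ is non-empty, and is empty otherwise.

Finally, $\Omega$ is non-empty if and only if $n\pi$ lies in
$$J_{s_1}+\dots+J_{s_m}=\big((p_+(s)-m)\pi,\ (m-p_-(s))\pi\big).$$
As $n$ is an integer and $\chi(\Sigma)=1-m$, this is \eqref{MW}.
\end{proof}

\section{Surfaces with positive genus}\label{positive}

The following result contains Theorem \ref{main1}, and together with Theorem \ref{sphere} it gives Theorem \ref{main3}.

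\begin{theorem}\label{genus}
Let $\Sigma=\Sigma_{g,p}$ with $g\geqslant1$ and $p\geqslant0$, and let $s\in\{-1,0,+1\}^p$. Then $\HP_n^s(\Sigma)$ is non-empty and connected when \eqref{MW} holds, and is empty otherwise.
\end{theorem}

The proof uses one fact about a single commutator. It is essentially due to Goldman \cite[Theorem 7.1]{goldman}, and is proved in the Appendix.

\begin{proposition}\label{commutator}
The image of the lifted commutator is the product set $\mathcal I=X_0X_0$, and the map $[\,\cdot\,,\cdot\,]:G\times G\to\mathcal I$ is admissible.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{genus}]
Let $Z\subset\mathcal I^g\times X_{s_1}\times\dots\times X_{s_p}$ be the set of solutions of
$$W_1\cdots W_g\,C_1\cdots C_p=z^n,$$
and let $\hat s$ be $s$ preceded by $2g$ zeros. Multiplying the first $2g$ entries in pairs maps $\HP_n^{\hat s}(\Sigma_{0,2g+p})$ continuously onto $Z$. The inequality \eqref{MW} is the same for $(\Sigma_{0,2g+p},\hat s)$ as for $(\Sigma,s)$. So by Theorem \ref{sphere}, $Z$ is non-empty and connected when \eqref{MW} holds, and is empty otherwise. By Proposition \ref{commutator}, $\HP_n^s(\Sigma)$ is the preimage of $Z$ under a product of admissible maps, and Lemma \ref{lifting} applies.
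\end{proof}

\section{Punctured spheres and exceptional components}\label{spheres}

Throughout this section, $\Sigma=\Sigma_{0,p}$ with $p\geqslant3$, $s\in\{\pm1\}^p$ and $m=p-1$. Let $Y\subset\Rns$ be the set of representations with $C_p\in\N$, so that $\Rns=G\cdot Y$. Eliminating $C_p=\nu_{-\tau}$ from \eqref{relation} gives
\begin{equation}\label{slice}
Y=\big\{C\in X\ \big|\ D(\ev(C))=(n\pi,0),\ \ s_p\,\tau(\ev(C))<0\big\}.
\end{equation}
The second condition is open. Hence, by Lemma \ref{generic},
\begin{equation}\label{dense}
\text{every point of $Y\setminus\N^m$ is a limit of generic points of $Y$.}
\end{equation}

\subsection{Equal signs}

\begin{theorem}\label{equal}
Let $s=(\sigma,\dots,\sigma)$. Then $\Rns$ is non-empty and connected when $1\leqslant\sigma n\leqslant p-2$, and is empty otherwise.
\end{theorem}

\begin{proof}
A product of elements of $\N$ of the same sign is not central, so $Y$ is disjoint from $\N^m$. By \eqref{dense}, it suffices to prove the statement for the set $Y^*$ of generic points of $Y$.

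By Lemmas \ref{blocks} and \ref{untwist}, the $(\theta_i,u_i)\in J_\sigma\times\mathbb R$ are global coordinates on the generic points of $X$. Replace the $u_i$ by $y_i=e^{2(u_1+\dots+u_i)}>0$, and put $y_0=1$. The first condition in \eqref{slice} becomes $\sum\theta_i=n\pi$ and $y_m=1$. When it holds, the upper right entry of $T_1\cdots T_m$ is
$$\tau(\ev(C))=\sum_{i=1}^m e^{u_1+\dots+u_{i-1}}\,\tau_i\,e^{-u_{i+1}-\dots-u_m}=\sum_{i=1}^m\tau_i\sqrt{y_{i-1}y_i}.$$
Substitute \eqref{graph} and use $2\sqrt{y_{i-1}y_i}\,\cosh u_i=y_{i-1}+y_i$. The second condition in \eqref{slice} becomes
\begin{equation}\label{Q}
Q(\theta,y)=\sum_{i=1}^m\frac{(y_{i-1}+y_i)\cos\theta_i-2\sqrt{y_{i-1}y_i}}{|\sin\theta_i|}<0.
\end{equation}

The geometric mean is concave, so $Q$ is convex in $y$. At $y=\mathbf 1=(1,\dots,1)$, every numerator equals $2\cos\theta_i-2<0$. Therefore $Y^*$ contains the convex set
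$$\Big\{(\theta,\mathbf 1)\ \Big|\ \theta\in J_\sigma^m,\ \sum\theta_i=n\pi\Big\},$$
and each $(\theta,y)\in Y^*$ is joined to $(\theta,\mathbf 1)$ by a straight segment in $Y^*$. This convex set is non-empty exactly when $0<\sigma n<m$.
\end{proof}

\subsection{Opposite signs}

\begin{theorem}\label{opposite}
Suppose that both signs occur in $s$. Then $\Rns$ is non-empty and connected when \eqref{MW} holds or $n=0$, and is empty otherwise. If \eqref{MW} fails, then all its representations are abelian.
\end{theorem}

We will merge two punctures by means of the following lemma. Let $M\subset X_{+1}\times X_{-1}$ be the open set of pairs whose fixed lines in $\mathbb R^2$ are distinct.

\begin{lemma}\label{merge}
Multiplication is an admissible map from $M$ onto $X_0$.
\end{lemma}

\begin{proof}
Move the two fixed lines to the coordinate axes and rescale. This conjugates any pair in $M$ to $(\nu_1,\nu'_t)$ for some $t>0$, where $\nu'_t\in X_{-1}$ has matrix $\mat{1}{0}{t}{1}$. The product $\nu_1\nu'_t$ has trace $2+t$ and the same angle as $\nu'_t$, so it lies in $X_0$ by Lemma \ref{blocks}. Conjugacy classes in $X_0$ are determined by the trace, so the map is onto. Two pairs with the same product $W$ have the same $t$ and are thus conjugate. Hence the fiber over $W$ is an orbit of the stabilizer of $W$, and is connected by (F1). The image of the differential contains the tangent plane of the conjugacy class and a vector along which the trace varies. By (F2), the map is a submersion, hence open.
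\end{proof}

\begin{proof}[Proof of Theorem \ref{opposite}]
After a cyclic permutation, $s_p=+1$ and $s_1=-1$. Let $\mathcal U\subset\Rns$ be the set where $(C_p,C_1)\in M$, and write the relation as $C_2\cdots C_{p-1}(C_pC_1)=z^n$. By Lemma \ref{merge}, $\mathcal U$ is the preimage of $\HP_n^{s'}(\Sigma_{0,p-1})$ under an admissible map, where $s'=(s_2,\dots,s_{p-1},0)$. The inequality \eqref{MW} is the same for $(\Sigma_{0,p-1},s')$ as for $(\Sigma,s)$. By Theorem \ref{sphere}, $\mathcal U$ is non-empty and connected when \eqref{MW} holds, and is empty otherwise.

Let $\mathcal A\subset\Rns$ be the set of representations conjugate into $\N$; these are abelian. A generic point of $Y$ has $C_p\in\N$ and $C_1=H_1\notin\N$, so it lies in $\mathcal U$. By \eqref{dense},
$$\mathcal U\subset\Rns\setminus\mathcal A\subset\overline{\mathcal U}.$$
Hence $\Rns\setminus\mathcal A$ is also non-empty and connected when \eqref{MW} holds, and empty otherwise. If $n\neq0$, then $\mathcal A$ is empty and we are done.

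If $n=0$, then $\mathcal A$ consists of the conjugates of the tuples $(\nu_{t_1},\dots,\nu_{t_p})$ with $s_it_i>0$ and $\sum t_i=0$. These conditions define a non-empty convex set, so $\mathcal A$ is non-empty and connected. If \eqref{MW} fails, then $\mathcal R_0^s(\Sigma)=\mathcal A$. If \eqref{MW} holds, then $p_+(s)\geqslant2$ and $p_-(s)\geqslant2$, so both signs occur among $s_2,\dots,s_{p-1}$. We can then choose $C_2,\dots,C_{p-1}\in\N$ with these signs and with trivial product. The connected family
$$(P^{-1},C_2,\dots,C_{p-1},P),\qquad P\in X_{+1},$$
lies in $\mathcal R_0^s(\Sigma)$ and meets both $\mathcal A$ and its complement. So $\mathcal R_0^s(\Sigma)$ is connected.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main2}]
If $s=(\sigma,\dots,\sigma)$, then (1) reads $2\leqslant\sigma n\leqslant p-2$, (2) cannot occur, and (3) reads $\sigma n=1$. This is the range in Theorem \ref{equal}. If both signs occur, then (3) cannot occur, and (2) says exactly that $n=0$ and \eqref{MW} fails. This case is Theorem \ref{opposite}.
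\end{proof}

\begin{remark}
The representations in (2) are abelian by Theorem \ref{opposite}. Those in (3) are irreducible, because a representation conjugate into $\T$ has $n=0$. Suppose that $s=(\sigma,\dots,\sigma)$ and that some simple closed curve has hyperbolic image. The relative Euler class does not depend on the choice of standard generators \cite[Section 3]{goldman}, so we may take the curve to be $c_1\cdots c_j$. Write $C_1\cdots C_j=z^lW$ with $W\in X_0$. Applied to $(C_1,\dots,C_j,W^{-1})$ and to $(W,C_{j+1},\dots,C_p)$, Theorem \ref{sphere} gives $\sigma l\geqslant1$ and $\sigma(n-l)\geqslant1$. Thus $\sigma n\geqslant2$, and there is no such curve in case (3).
\end{remark}

\begin{proof}[Proof of Corollary \ref{count}]
The components are the non-empty spaces $\Rns$. For each of the $2^p$ signs, exactly $-2\chi(\Sigma)-p+1=4g+p-3$ integers satisfy \eqref{MW}. If $g=0$, cases (2) and (3) of Theorem \ref{main2} contribute $2p$ and $2$ further pairs $(n,s)$.
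\end{proof}

\section{Appendix: the lifted commutator}

\begin{proof}[Proof of Proposition \ref{commutator}]
We represent $A,B\in G$ by matrices, defined up to sign. A \emph{fiber} means a non-empty fiber of the lifted commutator. A direct computation gives
\begin{equation}\label{commtrace}
\tr[A,B]=2-4bc\sinh^2\lambda\quad\text{for}\quad A=\mat{e^\lambda}{0}{0}{e^{-\lambda}},\quad B=\mat{a}{b}{c}{d}.
\end{equation}

\emph{Step 1. Each fiber over an element of trace $2$ is connected and contains a pair with $A$ hyperbolic.}
If the matrix of $[A,B]$ is $\I$, then $A$ and $B$ lie in a common one-parameter subgroup, in which the pair can be shrunk to $(\I,\I)$. Thus $[A,B]=\I$, and the fiber over $\I$ is connected. It contains $(A,\I)$ for every $A$.

Otherwise, we may assume that the matrix of $[A,B]$ is that of $\nu_\tau$ with $\tau\neq0$. The common eigenvector given by (F3) is fixed by $\nu_\tau$, so $A,B\in\T$ and $[A,B]=\nu_\tau$. View $A$ and $B$ as the affine maps $x\mapsto\alpha x+\xi$ and $x\mapsto\beta x+\eta$ with $\alpha,\beta>0$. The fiber over $\nu_\tau$ is given by $(\alpha-1)\eta-(\beta-1)\xi=\tau$. This is a bundle of affine lines over the connected set $(0,\infty)^2\setminus\{(1,1)\}$, and $A$ is hyperbolic when $\alpha\neq1$.
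\medskip

\emph{Step 2. If $\tr[A,B]\neq2$, then $(A,B)$ can be joined in its fiber to a pair whose first entry is hyperbolic.}
Let $\{A_r\}$ and $\{B_r\}$ be the one-parameter subgroups through $A$ and $B$. The paths $(AB_r,B)$ and $(A,BA_r)$ stay in the fiber, so it suffices to make $|\tr AB_r|>2$. Conjugate $\{B_r\}$ into one of the three forms below, and let $a,b,c,d$ now be the entries of $A$.
\begin{enumerate}[(i)]
\item If $B_r=\nu_r$, then $\tr AB_r=a+d+cr$, and $c\neq0$ by (F3).
\item If $B_r=k_r$, then $\tr AB_r=(a+d)\cos r+(c-b)\sin r$. The square of its maximum is $4+(a-d)^2+(b+c)^2$, which exceeds $4$ because $A$ does not commute with $B$.
\item If $B_r=\diag(e^r,e^{-r})$, then $\tr AB_r=ae^r+de^{-r}$ is unbounded unless $a=d=0$. In that case $\tr BA^{-1}=0$, so we first move to $(A,BA^{-1})$ and then use (ii).
\end{enumerate}

\emph{Step 3. The image is $\mathcal I$.}
By Steps 1 and 2, every lifted commutator has the form $\widetilde A\cdot B\widetilde A^{-1}B^{-1}$ with $\widetilde A\in X_0$, and so lies in $\mathcal I$.

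Conversely, let $W\in\mathcal I\setminus\{\I\}$ have trace $t$. Conjugate the first of its two factors into $\T$. Then $W$ has the same angle as the second factor, so it lies in the slab $|\theta|<\pi$; in particular, it is not central. After conjugating by a small rotation, we also have $W_{21}\neq0$. Conjugation by the connected group $\T$ keeps $W_{21}$ non-zero, hence by \eqref{trace} keeps $W$ in the slab, and it can be used to make $W_{22}=0$ and $|W_{21}|=1$. So $W$ is conjugate to one of the two elements $w_t^\pm$ with
$$\text{angle }\pm\frac{\pi}{2}\quad\text{and matrix}\quad\mat{t}{\pm1}{\mp1}{0}.$$
The image of the lifted commutator contains $\I$. By \eqref{commtrace} and Step 1, it contains an element other than $\I$ of every trace $t$, and therefore one of $w_t^\pm$. It is invariant under the automorphism of $\tG$ induced by conjugation by $\diag(1,-1)$, which exchanges $w_t^+$ and $w_t^-$. So it contains both, and equals $\mathcal I$.
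\medskip

\emph{Step 4. Each fiber over an element $W$ of trace $t\neq2$ is connected.}
Let $E_t=\{(A,B)\mid\tr[A,B]=t\}$. By Step 2 and conjugation, every point of $E_t$ can be joined in $E_t$ to a pair as in \eqref{commtrace} with $\lambda>0$ and $b>0$. These pairs are parametrized by $b>0$ and by the points $(a,d)$ for which $ad-1=bc$ has the sign of $2-t$. Thus $E_t$ is path-connected if $t>2$, and has at most two path components if $t<2$.

By (F2), the commutators of each path component lie in one conjugacy class. If $t<2$, then $w_t^+$ and $w_t^-$ are not conjugate, since conjugacy classes are connected and $\theta$ does not vanish where the trace is less than $2$. Both are commutators, so the path components are distinguished by the conjugacy class.

In either case, two pairs with commutator $W$ are joined by a path in $E_t$. Since $G$ is a fiber bundle over the conjugacy class of $W$, the commutator along this path is $\gamma_rW\gamma_r^{-1}$ for a path $\gamma_r$ in $G$ starting at $\I$. Conjugating by $\gamma_r^{-1}$ gives a path in the fiber from the first pair to a conjugate of the second by an element of the stabilizer of $W$. This stabilizer is connected by (F1), so the fiber is connected.
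\medskip

\emph{Step 5. Convergent sequences have subsequences that lift.}
Let $W_j\to W$ in $\mathcal I$. If $W_j=\I$ for infinitely many $j$, we use a constant sequence. Otherwise, after passing to a subsequence, the matrices $L_j=(W_j-\I)/\|W_j-\I\|$ are defined and converge to some $L\neq0$.

There is a pair $(A,B)$ over $W$ with $A$ hyperbolic and $\tr(A^{-1}L)=0$. Indeed, if $W\neq\I$, any pair over $W$ with $A$ hyperbolic will do, because $A^{-1}W=BA^{-1}B^{-1}$ has the same trace as $A^{-1}$. If $W=\I$, then $L$ is traceless, so it has zero diagonal in a suitable basis. We then take $A$ hyperbolic and diagonal in this basis, and $B=\I$.

As $A^{-1}L$ is non-zero and traceless, the function $A'\mapsto\tr(A'^{-1}L)$ on $\SL$ has non-zero differential at $A$. For large $j$, the implicit function theorem gives $A_j\to A$ with $\tr(A_j^{-1}L_j)=0$. The matrices $A_j^{-1}W_j$ and $BA_j^{-1}B^{-1}$ then have equal traces and converge to the same hyperbolic matrix. Matching their eigenbases, we obtain $B_j\to B$ with $B_jA_j^{-1}B_j^{-1}=A_j^{-1}W_j$. Now $[A_j,B_j]$ and $W_j$ have the same matrix and both tend to $W$, so they are equal for large $j$.
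\end{proof}

\end{document}
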